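\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Sequential commutation in full groups via random combings}
\author{Claude}
\date{Autonomous unpublished manuscript}

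\begin{abstract}
We study sequential commutation in ultrapowers of full groups of ergodic measure preserving equivalence relations, and answer in this setting several questions that Kunnawalkam Elayavalli has posed for $\mathrm{II}_1$ factors. The commutation diameter takes arbitrarily large finite values. Every free ergodic action of an acylindrically hyperbolic group has continuum many commutation orbits, even when its cost is one. Product relations have a single orbit, and the number of orbits is invariant under amplification. The finite lower bounds come from random equivariant cochains that satisfy the cocycle identity on each triangle with high probability. The questions for $\mathrm{II}_1$ factors themselves are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Chains of commuting elements give one of the few ways to tell apart ultrapowers of $\mathrm{II}_1$ factors that have no central sequences. They were used for this purpose in \cite{CIKE23} and studied systematically in \cite{KEP25}; see \cite{Pet26} for a different method. One joins two Haar unitaries of an ultrapower by an edge when they commute, and asks for the number of components and the diameter of the resulting graph. Handle constructions \cite{CIKE23,GKEP25,GJKEP26} produce full factors of small diameter, while positive $1$-bounded entropy disconnects the graph \cite{Hay18,KEP25,JKE24}. Between these extremes little is known. The list \cite{KE25} asks which finite diameters occur (Problem 23), whether there can be continuum many components when the entropy vanishes (Problem 26), whether the graph of a tensor product is connected (Problem 28), and whether the number of components is invariant under amplification (Problem 29).

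Each of these questions has a counterpart in orbit equivalence theory, with cost in the role of entropy. Let $\cR$ be an ergodic countable probability measure preserving (p.m.p.) equivalence relation on a standard nonatomic space $(X,\mu)$. Give its full group $[\cR]$ the metric $d(u,v)=\mu\{x:ux\ne vx\}$, and let $[\cR]^\cU$ be the metric ultrapower along a free ultrafilter $\cU$ on $\N$. Call $u\in[\cR]^\cU$ \emph{Haar} if $d(u^j,1)=1$ for all $j\neq0$, that is, if $u$ is a Haar unitary of $L(\cR)^\cU$. Join two Haar elements when they commute. We write $\dist$ for the path distance in this graph, $\diam(\cR)$ for its diameter, and call its components \emph{commutation orbits}.

This paper treats these counterparts, which to our knowledge have not been answered before. It does not solve the problems of \cite{KE25} for factors; see \S\ref{sec: factors}. Our first result concerns finite diameters.

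\begin{main}\label{main: finite}
For every integer $r\ge1$ there is a countable nonamenable group of fixed price one such that the orbit relation $\cR$ of each of its free ergodic p.m.p.\ actions satisfies
\[
r\le\diam(\cR)\le 2r+12.
\]
\end{main}

\begin{mcor}\label{main: theories}
There are infinitely many strongly ergodic relations of cost one, each with a single commutation orbit, whose full groups are pairwise not elementarily equivalent as metric groups.
\end{mcor}

We do not determine exactly which integers occur as diameters. Next we show that cost one does not force the graph to be connected.

\begin{main}\label{main: hyperbolic}
The orbit relation of a free ergodic p.m.p.\ action of a countable acylindrically hyperbolic group has continuum many commutation orbits.
\end{main}

This applies to $\gen{a,b,c,d\mid[a,b]=[b,c]=[c,d]=1}$, which is acylindrically hyperbolic \cite{Osi16} and has fixed price one \cite[VI.24]{Gab00}. The remaining two questions have positive answers.

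\begin{main}\label{main: permanence}
Let $\cR,\cR_1,\cR_2$ be ergodic p.m.p.\ relations on standard nonatomic spaces.
\begin{enumerate}
\item $\diam(\cR_1\times\cR_2)\le6$.
\item Either $\diam(\cR)<\infty$, or $\cR$ has exactly continuum many commutation orbits. The same alternative holds for $\cR$ and for all of its amplifications.
\end{enumerate}
\end{main}

The closest earlier results concern subrelations of $\cR$ itself. Bowen \cite{Bow18} proved that, in a hyperbolic relation, an aperiodic hyperfinite subrelation lies in a unique maximal one; see \cite{TTD26} for measure class preserving treeable relations. This rules out many paths of exactly commuting elements. It does not apply to the ultrapower, where the elements of a path commute only approximately and move points arbitrarily far.

Our lower bounds combine bounded cohomology with $\ell^2$ coefficients, as used by Monod--Shalom \cite{MS06} and Thom \cite{Tho09}, with the dimension count behind Gaboriau's inequality between cost and $\ell^2$-Betti numbers \cite{Gab02}. A commutation path assigns a polygon to every point of $X$. All sides but one are shared by many points, so the values of an equivariant cochain on those sides span a space of small dimension. The value on the last side must then be accounted for by the triangles that fill the polygon. Together with the quasi-cocycles of Hull--Osin \cite{HO13}, this gives Theorem \ref{main: hyperbolic}.

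For Theorem \ref{main: finite} we attach infinitely many long handles to a free group. The difficulty is that any fixed loss at each step would destroy the lower bound. We therefore use random cochains, and record only the probability that a given triangle violates the cocycle identity. The main point, Theorem \ref{thm: coning}, is that this probability does not increase at all when one prepares the free subgroup along which a handle is attached. The cochains are modelled on Brooks' counting functions \cite{Bro81}. Lossless gluing over amenable subgroups is familiar in bounded cohomology \cite{BBFIPP14}; here the amalgamated subgroup is free of rank two.

\section{Preliminaries}

We refer to \cite{KM04} for background, and discard null sets without comment. A subrelation is \emph{finite} (respectively \emph{aperiodic}) if all of its classes are finite (respectively infinite). Restrictions $\cR|Y$ carry the normalized measure.

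\subsection{Sequences of subrelations}

For a sequence $\bE=(E_k)$ of subrelations of $\cR$, set
\[
[\bE]=\Big\{(u_k)\in[\cR]^\cU:\lim_{k\to\cU}\mu\{x:(x,u_kx)\in E_k\}=1\Big\}.
\]
Clearly $[\bE]\cap[\bE']=[\bE\cap\bE']$. A partial isomorphism with graph in $E_k$ extends to an element of $[E_k]$, so elements of $[\bE]$ have representatives with $u_k\in[E_k]$. We call $\bE$ finite or hyperfinite if every $E_k$ is. We call it \emph{thick} if $\lim_{k\to\cU}\mu\{x:|[x]_{E_k}|\le m\}=0$ for every $m$.

The next lemma collects standard facts. The proof of (2) uses correlated sampling \cite{Hol09}.

\begin{lem}\label{lem: basic}
Let $\cR$ be ergodic and let $u,v\in[\cR]^\cU$.
\begin{enumerate}
\item If $u$ and $v$ are Haar, they are conjugate.
\item If $uv=vu$, then $u,v\in[\bE]$ for some finite $\bE$.
\item If $u,v\in[\bE]$ with $\bE$ hyperfinite, some Haar element commutes with both.
\item A hyperfinite $\bE$ is thick if and only if $[\bE]$ contains a Haar element.
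\item Thickness and aperiodicity pass to restrictions to a set of positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $m$. The measure of the set of points of $u_k$-period less than $m^2$ tends to zero along $\cU$. By Rokhlin's lemma, for $\cU$-most $k$ the element $u_k$ is within $3/m$ of an element of $[\cR]$ whose orbits all have size $m$. The same holds for $v_k$. Two such elements are conjugate in $[\cR]$ by ergodicity. Now diagonalize in $m$.

(2) Fix $L$ and $k$. Let $\nu_x$ be the image of the uniform measure on $\{0,\dots,L-1\}^2$ under $(i,j)\mapsto u_k^iv_k^jx$. Outside a set whose measure tends to zero along $\cU$, both $\|\nu_x-\nu_{u_kx}\|_1$ and $\|\nu_x-\nu_{v_kx}\|_1$ are at most $2/L$. Borel graphs of bounded degree have finite Borel colorings \cite{KST99}. So we can color $X$ with finitely many colors, injectively on the union of the supports of $\nu_x,\nu_{u_kx},\nu_{v_kx}$ for every $x$.

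Let $(c_n,t_n)_{n\in\N}$ be independent uniform samples from $\{\text{colors}\}\times[0,1]$. Take the first $n$ for which some point $y$ of color $c_n$ has $t_n<\nu_x(y)$, and put $\rho(x)=y$. For $x'\in\{u_kx,v_kx\}$,
\[
\mathbb P(\rho(x)\ne\rho(x'))\le1-\frac{\sum_y\min(\nu_x(y),\nu_{x'}(y))}{\sum_y\max(\nu_x(y),\nu_{x'}(y))}\le\|\nu_x-\nu_{x'}\|_1.
\]
Hence, for some outcome of the samples, $\rho(x)=\rho(u_kx)=\rho(v_kx)$ outside a set of measure $4/L+o(1)$. The fibers of $\rho$ have at most $L^2$ points and define a finite subrelation of $\cR$. Diagonalize in $L$.

(3) After a small perturbation, $u_k,v_k\in[F_k]$ with $F_k$ finite. Enumerate each $F_k$-class in a Borel way. Partition the set of first points according to the size of the class and the two permutations induced on it by $u_k$ and $v_k$. On each of these countably many pieces choose an aperiodic element of the restricted full group. Extend these to $X$ so as to preserve the enumerations. The result is aperiodic and commutes with $u_k$ and $v_k$.

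(4) Each $E_k$ is the orbit relation of a single transformation $T_k$, and $(T_k)$ is Haar if $\bE$ is thick. The converse is immediate.

(5) Let $E\subset\cR$ and $Y\subset X$. Let $Z$ be the set of $z\in Y$ with $|[z]_E\cap Y|\le m$ and $|[z]_E|>M$. Let each $z\in Z$ send unit mass to every point of its class. No point receives more than $m$, so $\mu(Z)\le m/M$. Both claims follow.
\end{proof}

\subsection{Dimension}

The bounded measurable fields of operators $(T_C)$ on the spaces $\ell^2(C)$, where $C$ ranges over the $\cR$-classes, form a finite von Neumann algebra $\cM$ with trace $\tau(T)=\int\gen{T_{[x]}\delta_x,\delta_x}\,d\mu(x)$. The space $L^2(\cM)$ consists of the square integrable measurable fields $K=(K_x)$ with $K_x\in\ell^2([x])$, and $(TK)_x=T_{[x]}K_x$. The following is well known (cf.\ \cite{Gab02}).

\begin{lem}\label{lem: dimension}
Let $Z\subset X$ and let $\zeta_z\in\ell^2([z])$, $z\in Z$, be a measurable field. Let $P_C$ be the projection onto the closed span of $\{\zeta_z:z\in Z\cap C\}$. Then $\tau(P)\le\mu(Z)$.
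\end{lem}

\begin{proof}
Rescale so that $\|\zeta_z\|\le1$, and put $\zeta_x=0$ for $x\notin Z$. Then $\zeta\in L^2(\cM)$ has left support $P$ and right support at most $1_Z$. The two supports have equal trace.
\end{proof}

\section{Chains of hyperfinite subrelations}

A \emph{chain of length $L$} between Haar elements $u$ and $v$ is a list $\bE_1,\dots,\bE_L$ of hyperfinite sequences such that $u\in[\bE_1]$, $v\in[\bE_L]$, and each $\bE_i\cap\bE_{i+1}$ is thick. By Lemma \ref{lem: basic}(2) and (4), a commutation path of length $\ell\ge1$ gives a chain of length $\ell$ consisting of finite sequences. By Lemma \ref{lem: basic}(3) and (4), a chain of length $L$ gives a commutation path of length at most $2L$.

For $g\in[\cR]$ and $E\subset\cR$, write $gE=\{(gx,gy):(x,y)\in E\}$.

\begin{prop}\label{prop: upper}
Let $\cR$ be ergodic and generated by a countable group $G\subset[\cR]$, and let $E\subset\cR$ be aperiodic and hyperfinite. Suppose that for every $g\in G$ there are hyperfinite $E^g_1,\dots,E^g_n\subset\cR$ such that consecutive terms of $E,E_1^g,\dots,E_n^g,gE$ have aperiodic intersection. Then $\diam(\cR)\le2n+4$.
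\end{prop}

\begin{proof}
Fix an aperiodic $T\in[E]$. By Lemma \ref{lem: basic}(1), it suffices to join $T$ to $\varphi T\varphi^{-1}$ for an arbitrary $\varphi=(\varphi_k)\in[\cR]^\cU$. For each $k$, partition $X$ into sets $X_{g,k}$, $g\in G$, with $\varphi_k^{-1}=g^{-1}$ on $X_{g,k}$. Then $\varphi_kE$ and $gE$ have the same restriction to $X_{g,k}$. The relations
\[
E_{i,k}=\bigsqcup_{g\in G}E^g_i|X_{g,k}
\]
are hyperfinite. By Lemma \ref{lem: basic}(5), consecutive terms of $E,E_{1,k},\dots,E_{n,k},\varphi_kE$ have aperiodic intersection. This is a chain of length $n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: permanence}]
(1) Let $G_i\subset[\cR_i]$ be countable groups generating $\cR_i$, and let $S_i\subset\cR_i$ be aperiodic and hyperfinite. Apply Proposition \ref{prop: upper} with $G=G_1\times G_2$, $E=S_1\times S_2$, $n=1$ and $E_1^{(g_1,g_2)}=g_1S_1\times S_2$.

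(2) Let $Y\subset X$ have positive measure. By Lemma \ref{lem: basic}(5), a chain between two Haar elements that preserve $Y$ restricts to a chain of the same length between their restrictions. Every Haar element of $[\cR|Y]^\cU$ is such a restriction, so
\[
\diam(\cR|Y)\le2\diam(\cR).
\]

Conversely, suppose that $D=\diam(\cR|Y)<\infty$. Partition $X$ into finitely many sets $Y_j$ with $0<\mu(Y_j)\le\mu(Y)$. By ergodicity $\cR|Y_j$ is isomorphic to a restriction of $\cR|Y$, so any two of its Haar elements are joined by a chain of length $D$. Let $u,v\in[\cR]^\cU$ be Haar, and let $\bE,\bE'$ be the sequences of orbit relations of their representatives. Choose Haar elements $u_j\in[\bE|Y_j]$ and $v_j\in[\bE'|Y_j]$, and join them by a chain of length $D$. Take the union over $j$, then add $\bE$ at the start and $\bE'$ at the end. This is a chain from $u$ to $v$, so
\[
\diam(\cR)\le2\diam(\cR|Y)+4.
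\]
Thus finiteness of the diameter is invariant under amplification.

Suppose now that $\diam(\cR)=\infty$, and partition $X$ into sets $X_j$, $j\in\N$, of positive measure. Each $\cR|X_j$ has infinite diameter, so it has Haar elements $u_j,v_j$ at distance more than $j$. No chain joins the Haar elements $\bigsqcup_j u_j$ and $\bigsqcup_j v_j$, because chains restrict to each $X_j$. So infinite diameter implies that there are at least two orbits. Apply this to each $\cR|X_j$ to get $w_j^0,w_j^1$ in different orbits. By restriction again, the elements $\bigsqcup_jw_j^{\sigma(j)}$, $\sigma\in\{0,1\}^\N$, lie in pairwise different orbits. Finally, $[\cR]^\cU$ has cardinality at most the continuum.
\end{proof}

\section{Random combings}

\begin{defn}
Let a countable group $G$ act on a countable set $V$ and unitarily on a separable Hilbert space $W$. A \emph{combing} of $V$ is a $G$-equivariant map $q:V\times V\to W$ with $q(v,v')=-q(v',v)$. We write
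\[
\partial q(v_1,v_2,v_3)=q(v_1,v_2)+q(v_2,v_3)+q(v_3,v_1).
\]
A \emph{random combing} is a measurable family of combings indexed by a probability space. Its \emph{error} is $\sup_{v_1,v_2,v_3}\mathbb P(\partial q(v_1,v_2,v_3)\ne0)$.
\end{defn}

\subsection{The distance estimate}

\begin{prop}\label{prop: lower}
Let $\cR$ be the orbit relation of a free ergodic p.m.p.\ action of $\Gamma$. Let $V$ be a countable $\Gamma$-set, and let $a,b\in\Gamma$ be elements of infinite order fixing $o,o'\in V$ respectively. Suppose that $\dist(a,b)\le\ell$ for an integer $\ell\ge1$.
\begin{enumerate}
\item Every combing $q$ of $V$ with values in $\ell^2\Gamma$ satisfies $\|q(o,o')\|\le\ell\sup\|\partial q\|$.
\item If a random combing $q$ of $V$ with values in $\ell^2\Gamma$ has $q(o,o')\ne0$ almost surely, then its error is at least $1/\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a chain $(F_{1,k})_k,\dots,(F_{\ell,k})_k$ of finite sequences from $a$ to $b$. Let $F_{0,k}$ and $F_{\ell+1,k}$ be the orbit relations of $\gen a$ and $\gen b$. For $0\le i\le\ell$, the relations $E_{i,k}=F_{i,k}\cap F_{i+1,k}$ form a finite thick sequence. After passing to a subsequence,
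\[
\delta_k:=\sum_{i=0}^{\ell}\int\frac{d\mu(x)}{|[x]_{E_{i,k}}|}\longrightarrow0.
\]
We suppress $k$ from the notation where possible.

For $(x,y)\in\cR$ define $c(x,y)\in\Gamma$ by $y=c(x,y)^{-1}x$, so that $c(x,z)=c(x,y)c(y,z)$. Let $\iota_x:\ell^2\Gamma\to\ell^2([x])$ be the unitary $\delta_\gamma\mapsto\delta_{\gamma^{-1}x}$. Then $\iota_y=\iota_x\lambda_{c(x,y)}$, where $\lambda$ is the left regular representation. For $1\le i\le \ell$, let $s_i:X\to X$ be a Borel map selecting one point in each $F_i$-class. Put
\[
v_0(x)=o,\qquad v_i(x)=c(x,s_i(x))\,o\quad(1\le i\le\ell),\qquad v_{\ell+1}(x)=o'.
\]
These maps do not depend on any combing. For $0\le i\le\ell+1$ and $(x,y)\in F_i$, they satisfy $v_i(x)=c(x,y)v_i(y)$.

Fix a combing $q$ and set $\xi=q(o,o')$. By equivariance, the vector
\[
\zeta^i_x=\iota_x\,q(v_i(x),v_{i+1}(x))
\]
depends only on the $E_i$-class of $x$. Let $P_k\in\cM$ project, in each $\cR$-class, onto the closed span of all these vectors. Applying Lemma \ref{lem: dimension} to a transversal of each $E_i$ gives $\tau(P_k)\le\delta_k$. The field $(\iota_x\xi)_x$ is a fixed element of $L^2(\cM)$, so
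\[
\int\|P_k\iota_x\xi\|^2\,d\mu(x)\longrightarrow0.
\]
Now consider
\[
\sigma_k(x)=\sum_{i=1}^{\ell}\partial q(v_0(x),v_i(x),v_{i+1}(x))=\sum_{i=0}^{\ell}q(v_i(x),v_{i+1}(x))-\xi.
\]
We have $(1-P_k)\iota_x\sigma_k(x)=-(1-P_k)\iota_x\xi$, hence $\|\sigma_k(x)\|\ge\|\xi\|-\|P_k\iota_x\xi\|$. Therefore
\begin{equation}\label{eq: polygon}
\mu\{x:\|\sigma_k(x)\|>\|\xi\|-\eta\}\longrightarrow1\qquad\text{for every }\eta>0.
\end{equation}
Since $\|\sigma_k(x)\|\le\ell\sup\|\partial q\|$, this proves (1).

For (2), let $\varepsilon$ be the error. For each $x$ and $k$ we have $\mathbb P(\sigma_k(x)\ne0)\le\ell\varepsilon$. By \eqref{eq: polygon}, $\mu\{x:\sigma_k(x)\ne0\}\to1$ almost surely. Fubini's theorem and dominated convergence give $1\le\ell\varepsilon$.
\end{proof}

\subsection{Combings on trees}

\begin{notation}\label{not: tree}
Let $G$ act on a countable bipartite tree $T$, preserving the two vertex classes. We call the vertices of one class \emph{points} and those of the other \emph{cells}. Let $V$ be the set of points. Suppose that the neighbors of each cell $Y$ carry a random antisymmetric $W$-valued function $q_Y$ of error at most $\varepsilon$. These are defined on a common probability space, and $q_{\gamma Y}(\gamma v,\gamma v')=\gamma q_Y(v,v')$ for $\gamma\in G$. For a geodesic $v=v_0,Y_1,v_1,\dots,Y_n,v_n=v'$, set
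\[
q(v,v')=\sum_{j=1}^nq_{Y_j}(v_{j-1},v_j).
\]
If the median of three points is a point, then $\partial q$ vanishes on them. If the median is a cell $Y$, then $\partial q$ is a value of $\partial q_Y$. So $q$ is a random combing of $V$ of error at most $\varepsilon$.

A \emph{strand} is a nonempty subtree in which every cell has exactly two neighbors. For example, a single point is a strand. The median of three points of a strand is a point, so $\partial q=0$ on every strand.

Suppose that $F<G$ preserves a strand $B$ and acts freely on its cells. Let $B^\circ$ be the set of points of $B$, and form the $G$-set
\[
\widehat V=V\sqcup(G\times_FB^\circ).
\]
It contains a separate copy of $\gamma B^\circ$ for each coset $\gamma F$. We call these copies, together with the singletons of $V$, the \emph{blocks} of $\widehat V$.
\end{notation}

\begin{thm}\label{thm: coning}
In the setting of Notation \ref{not: tree}, after adjoining an independent fair coin to the probability space, there is a random combing $\widehat q$ of $\widehat V$ such that:
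\begin{enumerate}
\item $\widehat q$ agrees with $q$ on $V$ and on each block;
\item $\partial\widehat q=0$ whenever two of its three arguments lie in the same block;
\item the error of $\widehat q$ is at most $\varepsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Label the two neighbors of each cell of $B$ by heads and tails, $F$-equivariantly. Each block $i$ has an underlying strand $B_i\subset T$, to which we transport the labels. For a vertex $y$ of $B_i$, let $\rho_i(y)=y$ if $y$ is a point. If $y$ is a cell, let $\rho_i(y)$ be its neighbor in $B_i$ selected by the coin.

We attach \emph{anchors} $p_{ij}\in B_i$ and $p_{ji}\in B_j$ to distinct blocks $i,j$. Say that they \emph{overlap} if $B_i$ and $B_j$ share a point. In that case let $p_{ij}=p_{ji}$ be any common point. Otherwise $B_i\cap B_j$ is empty or a single cell, so $B_i$ has a unique vertex $y_{ij}$ nearest to $B_j$. In that case put $p_{ij}=\rho_i(y_{ij})$. Let $\widehat q=q$ within each block, and for $z$ in block $i$ and $z'$ in block $j$ define
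\[
\widehat q(z,z')=q(z,p_{ij})+q(p_{ij},p_{ji})+q(p_{ji},z').
\]
Since $\partial q=0$ on strands, this does not depend on the choice of a common point. Hence $\widehat q$ is equivariant and antisymmetric, and (1) and (2) hold.

For (3), take arguments in three distinct blocks $1,2,3$. Then $\partial\widehat q$ is the sum of $q$ around the hexagon
\[
(p_{13},\,p_{12},\,p_{21},\,p_{23},\,p_{32},\,p_{31}).
\]
Call a triple of points \emph{cheap} if it depends only on the coin and, for at least one outcome of the coin, one of the three points lies on the geodesic between the other two. The coin is independent of $q$, so $\partial q$ is nonzero on a cheap triple with probability at most $\varepsilon/2$. We show that the hexagon reduces either to one triple depending only on the coin, or to two cheap triples.

We use the following choice repeatedly.
\begin{itemize}
\item[$(*)$] Suppose that $i,j$ overlap and that $y$ is a vertex of $B_i\cap B_j$. Let $b=y$ if $y$ is a point, and otherwise let $b$ be a neighbor of $y$ in the connected set $B_i\cap B_j$. Then each of the events $\rho_i(y)=b$ and $\rho_j(y)=b$ has probability at least $1/2$.
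\end{itemize}
Let $\pi_i$ be the nearest vertex projection onto $B_i$. Thus $\pi_i(B_j)=B_i\cap B_j$ if this is nonempty, and $\pi_i(B_j)=\{y_{ij}\}$ if $i,j$ do not overlap.

\textbf{Case 1:} The projections of two strands onto the third are disjoint, say $\pi_2(B_1)\cap\pi_2(B_3)=\emptyset$. Let $y\in\pi_2(B_1)$ and $y'\in\pi_2(B_3)$ be the closest pair of vertices. Every path from $B_1$ to $B_3$ contains the segment $[y,y']\subset B_2$. As $y\ne y'$, this segment contains a point $c$. We have
\[
q(p_{31},p_{13})=q(p_{31},c)+q(c,p_{13}),\qquad q(p_{21},p_{23})=q(p_{21},c)+q(c,p_{23}).
\]
So the hexagon splits into the quadrilaterals $(c,p_{13},p_{12},p_{21})$ and $(c,p_{23},p_{32},p_{31})$. By symmetry it suffices to reduce the first to one cheap triple.

If $1,2$ overlap, then $y\in B_1\cap B_2$ and $y_{13}=y$. Choose $p_{12}=p_{21}=b$ by $(*)$. The quadrilateral becomes $(c,\rho_1(y),b)$, which is cheap.

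If $1,2$ do not overlap, then $y=y_{21}$ and $y_{13}=y_{12}$, so $p_{13}=p_{12}$. The quadrilateral becomes $(c,p_{12},\rho_2(y))$. The geodesic from $p_{12}$ to $c$ enters $B_2$ at $y$. It contains $\rho_2(y)$ always if $y$ is a point, and for one outcome of the coin if $y$ is a cell. So this triple is cheap as well.

\textbf{Case 2:} On each $B_i$, the projections of the other two strands have a common vertex $y_i$. We claim that one can arrange $y_i=y_j$ whenever $B_i\cap B_j\ne\emptyset$. If one strand meets both others, then by the hypothesis of this case all three have a common vertex, and we use it for $y_1,y_2,y_3$. Otherwise at most one pair meets, say $B_1$ and $B_2$. Then $y_1$ and $y_2$ both equal the vertex of $B_1\cap B_2$ nearest to $B_3$. This proves the claim.

Put $p_i=\rho_i(y_i)$. If $i,j$ do not overlap, then $p_{ij}=p_i$. If they overlap, choose $p_{ij}=p_{ji}=b_{ij}$ by applying $(*)$ to $y_i=y_j$. Up to relabeling, there are four possibilities.
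\begin{itemize}
\item No pair overlaps. The hexagon reduces to $(p_1,p_2,p_3)$.
\item Only $1,2$ overlap. It reduces to $(p_3,p_1,b_{12})$ and $(p_3,b_{12},p_2)$, both cheap.
\item Only $1,3$ do not overlap. It reduces to $(p_1,b_{12},b_{23})$ and $(p_1,b_{23},p_3)$, both cheap.
\item All pairs overlap. It reduces to $(b_{13},b_{12},b_{23})$.
\end{itemize}
This proves (3).
\end{proof}

Property (2) allows us to glue over $F$.

\begin{lem}\label{lem: gluing}
Let $G=G_1*_FG_2$ act unitarily on $W$, and let $Z$ be a nonempty countable $F$-set. For $i=1,2$, let $\widehat q_i$ be a $W$-valued random combing of error at most $\varepsilon$ of a $G_i$-set $V_i\sqcup(G_i\times_FZ)$, both defined on the same probability space. Suppose that $\widehat q_1=\widehat q_2$ on $Z\times Z$, and that $\partial\widehat q_i=0$ whenever two arguments lie in the same translate of $Z$. Then the restriction of $\widehat q_1$ to $V_1$ extends to a random combing of the $G$-set $G\times_{G_1}V_1$ of error at most $\varepsilon$.
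\end{lem}

\begin{proof}
Over the vertex $\gamma G_i$ of the Bass--Serre tree, place the translate by $\gamma$ of $V_i\sqcup(G_i\times_FZ)$ and of its combing. Over the edge $\gamma F$ place $\gamma Z$, regarded as a subset of the sets over both endpoints.

Let $z,z'\in G\times_{G_1}V_1$ lie over vertices joined by the geodesic with edges $e_1,\dots,e_n$. Choose $z_j$ over $e_j$, and put $z_0=z$ and $z_{n+1}=z'$. Define $q(z,z')=\sum_{j=0}^n\widehat q(z_j,z_{j+1})$, where each term is computed over the corresponding vertex. Replacing $z_j$ by $\tilde z_j$ changes the sum by $\widehat q(z_j,\tilde z_j)+\widehat q(\tilde z_j,z_j)$, with the two terms computed at the two ends of $e_j$. This is zero by hypothesis. So $q$ is well defined, equivariant and antisymmetric.

Given three arguments, use a single choice over each edge of the tripod that they span. All terms of $\partial q$ cancel except for one value of $\partial\widehat q$ over the center of the tripod.
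\end{proof}

\section{Exotic equivalence relations}

Fix $r\ge1$. Let $\Gamma$ be a countable group, $A=\gen a$ an infinite cyclic subgroup, and $g\in\Gamma\setminus A$. Put
\begin{align*}
G_1&=\Gamma*_AP,\qquad\text{where }P=A\times\gen s\cong\Z^2,\\
G_2&=\gen{h_0,\dots,h_{r+2}\mid[h_i,h_{i+1}]=1\text{ for }0\le i\le r+1}.
\end{align*}
We check below that $\gen{s,gsg^{-1}}<G_1$ and $\gen{h_0,h_{r+2}}<G_2$ are free on the given generators. Identify them to one group $F$ by $s=h_0$ and $gsg^{-1}=h_{r+2}$, and set
\[
\Gamma'=G_1*_FG_2.
\]
In $\Gamma'$, the list
\begin{equation}\label{eq: handle}
a,\ h_0,\ h_1,\ \dots,\ h_{r+2},\ gag^{-1}
\end{equation}
is a path of length $r+4$ of consecutively commuting elements of infinite order. This is a group version of the handle of \cite{GKEP25}, with a longer path inserted. The freeness of $F$ and its position relative to $\Gamma$ correspond to \cite[Theorem 3.2]{GJKEP26}.

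\begin{prop}\label{prop: handle}
Every $\ell^2\Gamma$-valued random combing $q$ of $\Gamma/A$ of error at most $1/r$ extends to an $\ell^2\Gamma'$-valued random combing of $\Gamma'/A$ of error at most $1/r$. The extension is defined on the product of the given probability space with a finite one.
\end{prop}

\begin{proof}
We first record a form of ping-pong. Let $J$ be a nondegenerate segment in a tree. Let $t_0,t_1$ be automorphisms fixing its two endpoints respectively, such that $\gen{t_i}$ is infinite cyclic and the terminal edge of $J$ at the corresponding endpoint has trivial stabilizer in $\gen{t_i}$. The natural map from the subdivided Bass--Serre tree of $\gen{t_0}*\gen{t_1}$ is locally injective, hence injective. So $t_0,t_1$ generate a free group, and the translates of $J$ form a subtree in which distinct translates meet only at endpoints. If the tree is bipartite and the endpoints of $J$ are points, this subtree is a strand and $\gen{t_0,t_1}$ acts freely on its cells.

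Let $T_1$ be the Bass--Serre tree of $G_1$, with points $G_1/P$ and cells $G_1/\Gamma$. Since $g\notin A$, the vertices $P,\Gamma,gP$ form a segment. The observation applies to it with $t_0=s$ and $t_1=gsg^{-1}$.

For $G_2$, write $H_i=\gen{h_i,h_{i+1}}\cong\Z^2$, and put
\[
P_0=H_0,\qquad P_i=\gen{h_{i+1}}\quad(0<i<r),\qquad P_r=H_{r+1}.
\]
Then $G_2$ is the fundamental group of the path of groups $P_0,H_1,P_1,\dots,H_r,P_r$, in which the two edges at $H_i$ carry $\gen{h_i}$ and $\gen{h_{i+1}}$. Let $T_2$ be its Bass--Serre tree. The points are the cosets of $P_0,\dots,P_r$, and the cells are the cosets of $H_1,\dots,H_r$. The observation applies to the segment from $P_0$ to $P_r$ with $t_0=h_0$ and $t_1=h_{r+2}$. In particular $F$ and $\Gamma'$ are well defined. From now on all combings take values in $W=\ell^2\Gamma'\supset\ell^2\Gamma$.

In $T_1$, the neighbors of the cell $\Gamma$ form a copy of $\Gamma/A$. Place $q$ on them and translate it to the other cells. Notation \ref{not: tree} gives a random combing $q_1$ of $G_1/P$ that extends $q$. Set
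\[
\xi=q(A,gA)=q_1(P,gP).
\]

For $T_2$, choose $\theta\in\{1,\dots,r\}$ uniformly and independently of $q$. The pair of points $(P_{\theta-1},P_\theta)$ has stabilizer $\gen{h_\theta}\cap\gen{h_{\theta+1}}=\{1\}$. So we may assign the value $h\xi$ to $(hP_{\theta-1},hP_\theta)$ for each $h\in G_2$, the value $-h\xi$ to the reversed pair, and zero to every other pair of neighbors of a cell. The function at a coset of $H_i$ vanishes unless $\theta=i$, so its error is at most $1/r$. Notation \ref{not: tree} gives a random combing $q_2$, and $q_2(P_0,P_r)=\xi$ for every value of $\theta$.

In both strands, the translates of the two endpoints form the $F$-set
\[
Z=F/\gen{h_0}\sqcup F/\gen{h_{r+2}}.
\]
On $Z$, both $q_1$ and $q_2$ are $F$-equivariant, satisfy $\partial q_i=0$, and take the value $\xi$ on the pair of endpoints. The translates of this pair connect $Z$, so $q_1=q_2$ on $Z\times Z$.

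Apply Theorem \ref{thm: coning} to both trees, restrict the results to $G_1/P\sqcup(G_1\times_FZ)$ and $G_2\times_FZ$, and apply Lemma \ref{lem: gluing}. This gives a random combing of $\Gamma'/P$ that extends $q_1$ and has error at most $1/r$. Pull it back along $\Gamma'/A\to\Gamma'/P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: finite}]
Let $\Gamma_0$ be the free group on $a,b$, and let $A=\gen a$. Let $\beta:\Gamma_0\to\ell^2\Gamma_0$ be the cocycle with $\beta(a)=0$ and $\beta(b)=\delta_1$. Then $q(\gamma A,\gamma'A)=\beta(\gamma')-\beta(\gamma)$ is a combing with $\partial q=0$ and $q(A,bA)=\delta_1$.

Build $\Gamma_0<\Gamma_1<\cdots$ by attaching one handle at each step. By the usual diagonal enumeration, we arrange that every element of $\Gamma=\bigcup_n\Gamma_n$ outside $A$ serves as $g$ at some step. Proposition \ref{prop: handle} extends the combing at each step. On the product of all the finite probability spaces used, we obtain an $\ell^2\Gamma$-valued random combing of $\Gamma/A$ of error at most $1/r$ with $q(A,bA)=\delta_1$.

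Let $\cR$ come from a free ergodic p.m.p.\ action of $\Gamma$. Proposition \ref{prop: lower}(2) gives $\dist(a,bab^{-1})\ge r$.

For the upper bound, apply Proposition \ref{prop: upper} with $G=\Gamma$, $n=r+4$, and $E$ the orbit relation of $A$. For $g\in A$ take every $E^g_i$ equal to $E$. For $g\notin A$ take the orbit relations of the abelian groups generated by consecutive pairs in \eqref{eq: handle}. These are hyperfinite, and the required intersections are aperiodic because the action is free. Hence $\diam(\cR)\le2r+12$.

The group $\Gamma$ contains $\Gamma_0$, so it is nonamenable. Consider the commutation graph on the elements of infinite order in $\Gamma$. By \eqref{eq: handle}, the component of $a$ is invariant under conjugation, so it generates an infinite normal subgroup. By Gaboriau's criteria \cite[VI.24]{Gab00}, a group generated by elements of infinite order with connected commutation graph has fixed price one, and so does a group with an infinite normal subgroup of fixed price one. Thus $\Gamma$ has fixed price one.
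\end{proof}

\begin{proof}[Proof of Corollary \ref{main: theories}]
Choose integers with $r_{j+1}>2r_j+12$, and take Bernoulli actions of the corresponding groups. These are strongly ergodic since the groups are nonamenable \cite{JS87}. Their diameters are finite and pairwise distinct.

Ultrapowers along $\cU$ are countably saturated. The existence of a commutation path of length $\ell$ from $u$ to $v$ is the solvability of countably many closed conditions over $(u,v)$, so it depends only on the type of $(u,v)$. Ultrapowers of elementarily equivalent metric groups realize the same types of pairs, and therefore have the same diameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: hyperbolic}]
Recall that $\beta:\Gamma\to\ell^2\Gamma$ is a \emph{quasi-cocycle} if $\sup_{g,h}\|\beta(gh)-\beta(g)-g\beta(h)\|<\infty$. We use two known results. First, an acylindrically hyperbolic group $\Gamma$ has a hyperbolically embedded subgroup $H=\F_2\times K$ with $K$ finite (\cite[Theorem 1.2]{Osi16} and \cite[Theorem 2.24]{DGO17}). Second, every quasi-cocycle $H\to\ell^2H$ is at bounded distance from the restriction of a quasi-cocycle $\Gamma\to\ell^2\Gamma$ \cite{HO13}.

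Write $\F_2=\gen{a,b}$ and $A=\gen a$. Consider the cocycle on $H$ that vanishes on $A$ and $K$ and sends $b$ to the indicator function of $K$. Its value at $b^n$ has norm $\sqrt{n|K|}$ for $n\geq1$. We obtain a quasi-cocycle $\beta$ on $\Gamma$ that is bounded on $A$ and has $\|\beta(b^n)\|\to\infty$. The formula
\[
q_0(\gamma,\gamma')=\tfrac12\big(\gamma\beta(\gamma^{-1}\gamma')-\gamma'\beta(\gamma'^{-1}\gamma)\big)
\]
defines a combing of $\Gamma$ at bounded distance from $\beta(\gamma')-\beta(\gamma)$. In particular $\partial q_0$ is bounded, and the sets $q_0(\gamma A\times\gamma'A)$ have uniformly bounded diameter. Let $q(\gamma A,\gamma'A)$ be the circumcenter of this set. Then $q$ is a combing of $\Gamma/A$ with $\partial q$ bounded and $\|q(A,b^nA)\|\to\infty$.

By Proposition \ref{prop: lower}(1), $\dist(a,b^nab^{-n})\to\infty$. So the diameter is infinite, and Theorem \ref{main: permanence}(2) gives continuum many orbits.
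\end{proof}

\section{A remark on $\mathrm{II}_1$ factors}\label{sec: factors}

The graph studied here is an induced subgraph of the commutation graph of $L(\cR)^\cU$, so our paths are also paths there. For instance, all Haar elements of $[\cR_1\times\cR_2]^\cU$ lie in one sequential commutation orbit of $L(\cR_1)\mathbin{\overline\otimes}L(\cR_2)$. This says nothing about the other Haar unitaries, which is what \cite[Problem 28]{KE25} asks about.

We also have no proof that the lower bounds survive in the larger graph. Proposition \ref{prop: lower} and Theorem \ref{main: permanence}(2) both use that all elements of a path normalize one Cartan subalgebra. This is what allows us to select a polygon over each point, and to restrict a whole chain to one measurable set. A general path of Haar unitaries need not have such a subalgebra. The factors associated to Theorems \ref{main: finite} and \ref{main: hyperbolic} are natural candidates for Problems 23 and 26 of \cite{KE25}, but deciding this requires a further idea.

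\begin{thebibliography}{BBFIPP14}

\bibitem[Bow18]{Bow18} L. Bowen, \emph{Equivalence relations that act on bundles of hyperbolic spaces}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem[Bro81]{Bro81} R. Brooks, \emph{Some remarks on bounded cohomology}, Riemann surfaces and related topics, Ann. of Math. Stud. \textbf{97}, 1981.

\bibitem[BBFIPP14]{BBFIPP14} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini, and M. B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014).

\bibitem[CIKE23]{CIKE23} I. Chifan, A. Ioana, and S. Kunnawalkam Elayavalli, \emph{An exotic $\mathrm{II}_1$ factor without property Gamma}, Geom. Funct. Anal. \textbf{33} (2023).

\bibitem[DGO17]{DGO17} F. Dahmani, V. Guirardel, and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

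\bibitem[Gab00]{Gab00} D. Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. \textbf{139} (2000).

\bibitem[Gab02]{Gab02} D. Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002).

\bibitem[GJKEP26]{GJKEP26} D. Gao, D. Jekel, S. Kunnawalkam Elayavalli, and G. Patchell, \emph{Exotic full factors via weakly coarse bimodules}, arXiv:2602.00930.

\bibitem[GKEP25]{GKEP25} D. Gao, S. Kunnawalkam Elayavalli, and G. Patchell, \emph{$3$-handle construction on $\mathrm{II}_1$ factors}, preprint, 2025.

\bibitem[Hay18]{Hay18} B. Hayes, \emph{$1$-bounded entropy and regularity problems in von Neumann algebras}, Int. Math. Res. Not. IMRN (2018), no.~1.

\bibitem[Hol09]{Hol09} T. Holenstein, \emph{Parallel repetition: simplification and the no-signaling case}, Theory Comput. \textbf{5} (2009).

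\bibitem[HO13]{HO13} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[JKE24]{JKE24} D. Jekel and S. Kunnawalkam Elayavalli, \emph{Upgraded free independence phenomena for random unitaries}, arXiv:2404.17114.

\bibitem[JS87]{JS87} V. F. R. Jones and K. Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. \textbf{109} (1987).

\bibitem[KM04]{KM04} A. S. Kechris and B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. \textbf{1852}, Springer, 2004.

\bibitem[KST99]{KST99} A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999).

\bibitem[KE25]{KE25} S. Kunnawalkam Elayavalli, \emph{50 open problems: ultraproduct $\mathrm{II}_1$ factors}, arXiv:2511.20377.

\bibitem[KEP25]{KEP25} S. Kunnawalkam Elayavalli and G. Patchell, \emph{Sequential commutation in tracial von Neumann algebras}, J. Funct. Anal. \textbf{288} (2025), 110719.

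\bibitem[MS06]{MS06} N. Monod and Y. Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. (2) \textbf{164} (2006).

\bibitem[Osi16]{Osi16} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[Pet26]{Pet26} J. Peterson, \emph{On ultraproduct approximations and property (T) factors}, arXiv:2605.16669.

\bibitem[Tho09]{Tho09} A. Thom, \emph{Low degree bounded cohomology and $L^2$-invariants for negatively curved groups}, Groups Geom. Dyn. \textbf{3} (2009).

\bibitem[TTD26]{TTD26} A. Tserunyan and R. Tucker-Drob, \emph{Amenable subrelations of treeable equivalence relations and applications to anti-treeability}, arXiv:2610.32038.

\end{thebibliography}

\end{document}
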